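\documentclass[aps,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Podolsky electrodynamics as the exact continuum limit of a condensate of quantized defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Podolsky electrodynamics, with a massless photon, as the continuum limit of a local lattice theory of integer-valued defects at fixed charge, with an explicit error bound that is uniform in the volume. In a finite box we prove that the Julia-Toulouse prescription is exact below a critical charge, independent of the form factor, and fails above it. We also determine all form factors that nonnegative defect weights can generate below this charge.
\end{abstract}
\maketitle

\section{Introduction}

Higher-derivative and nonlocal kinetic terms are a standard way of softening a field theory at short distances. In electrodynamics they amount to an action $\frac14F_{\mu\nu}f(-\Box)F_{\mu\nu}$. A linear form factor $f$ gives the theory of Bopp and Podolsky \cite{BP}, while entire functions, such as the exponential, give nonlocal models of the kind used in particle physics and gravity \cite{nonlocal}. One would like to know whether simpler degrees of freedom can produce such a form factor.

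The Julia-Toulouse (JT) approach \cite{JT,GJT,Braga} builds effective actions from condensates of defects. Granado, Carvalho, Petrov and Porf\'{\i}rio \cite{GCPP} proposed that a nonlocal contact term for the defect current leads in this way to Podolsky electrodynamics. Their argument leaves two problems. First, their ensemble makes the photon massive, and the Podolsky term appears through a change of variables that does not affect the response to sources. Second, condensation is assumed: the sum over quantized currents is replaced by an integral. In four dimensions the charge is dimensionless, so the continuum limit does not automatically justify this step.

Related sums have been controlled on the lattice, notably in the proofs of Coulomb and Higgs phases of Abelian models \cite{Coulomb,Higgs}. Gross \cite{Gross} and Driver \cite{Driver} obtained the Maxwell field as a continuum limit of the compact $U(1)$ theory in three and four dimensions. More recently, Chatterjee \cite{Chatterjee} and Rajasekaran, Yakir and Zhou \cite{RYZ} obtained the Proca field from compact Higgs models, with a coupling that vanishes as a high power of the lattice spacing. We know of no such construction of Podolsky electrodynamics.

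In this letter we solve both problems, keeping the defects quantized and their charge $q$ fixed. For small $q$ we obtain the theory with any form factor bounded away from one from above, that is, with $\inf f>1$, together with an explicit $O(a^2)$ error in the lattice spacing $a$. The Podolsky case follows from a local action with only two derivatives. In a finite box, the JT prescription turns out to have a sharp threshold $q_c$, with $\pi/\sqrt3\le q_c\le16$. Below it, the form factors that nonnegative weights can produce are exactly those with $f\ge1$.

Section \ref{sec2} sets up the defect ensemble, its vortex description and the estimates we need. Section \ref{sec3} derives the results just listed. Section \ref{sec4} treats the Chern-Simons term in three dimensions, and Section \ref{sec5} contains our conclusions.

\section{Condensation of quantized defects and dilution of vortices}
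\label{sec2}

We regularize the partition function of \cite{Braga,GCPP} on a periodic four-dimensional lattice with $N\ge4$ sites per side and side length $L=Na$, and work in lattice units. One-forms live on links and two-forms on plaquettes, and $(\cdot,\cdot)$ is the sum over positively oriented cells. Let $d$ be the exterior derivative and $\delta$ its transpose. The Laplacian $\Delta=d\delta+\delta d$ multiplies each Fourier component by
\begin{equation}
\lambda(p)=4\sum_\mu\sin^2(p_\mu/2)\le16 .
\end{equation}
Let $T$ be the space of conserved one-forms of zero mean, and $E=dT$ the space of exact two-forms. For $A\in T$ we have $\|dA\|^2=(A,\Delta A)$.

The defects are the integer points $J$ of $T$. Equivalently, $J=\delta\Sigma$ with $\Sigma$ an integer two-form. For a weight $w(J)\ge0$ and a source $j\in T$, put
\begin{equation}
\label{Z}
Z[j]\propto\sum_Jw(J)\int_T{\cal D}A\;e^{-\frac12\|dA\|^2+i(A,\,qJ+j)},
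\end{equation}
normalized by $Z[0]=1$. Integration over $A$ gives
\begin{equation}
\label{ZJ}
Z[j]=e^{-\frac12(j,\Delta^{-1}j)}\,\big\langle e^{-q(J,\Delta^{-1}j)}\big\rangle_J ,
\end{equation}
where $J$ has probability proportional to $w(J)e^{-q^2(J,\Delta^{-1}J)/2}$.

Electrodynamics with form factor $f$ has the generating functional
\begin{equation}
Z_f[j]=e^{-\frac12(j,(\Delta f)^{-1}j)},\qquad f=f(\Delta/a^2).
\end{equation}
The Podolsky theory of mass $M$ is the case
\begin{equation}
\label{pod}
f(p^2)=\varepsilon\,(1+p^2/M^2),
\end{equation}
where the constant $\varepsilon$ only renormalizes the field and the charges. Given $f>1$, we choose the contact term
\begin{equation}
\label{wf}
w_f(J)=\exp\Big[-\frac{q^2}{2}\Big(J,\frac{1}{\Delta(f-1)}J\Big)\Big]
\end{equation}
and write
\begin{equation}
u=1-1/f,\qquad\beta=2\pi^2/q^2 .
\end{equation}
The value $f=\infty$ is allowed and means $u=1$. After the $A$ integration, the exponent in (\ref{Z}) is
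\begin{equation}
-\tfrac12\big(qJ+uj,(\Delta u)^{-1}(qJ+uj)\big)-\tfrac12\big(j,(\Delta f)^{-1}j\big).
\end{equation}
If $J$ were continuous, we could shift it and obtain $Z=Z_f$. This is the JT prescription.

For integer $J$ we use Poisson summation, as in the usual lattice dualities \cite{duality}. The dual lattice consists of the $K\in T$ for which $(K,\delta\Sigma)$ is an integer for all integer $\Sigma$. In other words, the vortex sheet $V=dK$ is an integer point of $E$. Since $(K,\Delta uK)=(V,uV)$, we find the exact formula
\begin{equation}
\label{dual}
Z[j]=Z_f[j]\,\av{\cos(V,y)}_{\beta u},\quad y=\frac{2\pi}{q}\,d\Delta^{-1}uj .
\end{equation}
Here and below, $\av{\cdot}_Q$ is the average with weight $e^{-(V,QV)}$. The JT prescription is exact when the vortex factor in (\ref{dual}) tends to one.

We can now identify the theory generated in \cite{GCPP}. The contact term $J{\cal F}J/2m^2$ used there is (\ref{wf}) with $f=1+q^2m^2/(p^2{\cal F})$. Its kernel is the geometric series ${\cal F}=(1+p^2/m_p^2)^{-1}$, so
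\begin{equation}
f=1+q^2m^2/m_p^2+q^2m^2/p^2 .
\end{equation}
This is the Proca theory. Rescaling $A$ by ${\cal F}^{-1/2}$ moves ${\cal F}$ into the kinetic term, but also into the coupling to $j$, and $Z[j]$ does not change. If instead $K$ is made continuous, its integration removes ${\cal F}$ altogether. A different ensemble is therefore needed.

We shall control the vortex factor with three estimates. The first two hold for any Gaussian weight on any lattice $\Gamma$ in a Euclidean space:

\smallskip\noindent
(I) $e^{-\av{(V,y)^2}/2}\le\av{\cos(V,y)}\le1$.

\smallskip\noindent
(II) Increasing $Q$, or intersecting $\Gamma$ with a subspace, can only increase $\av{\cos(V,y)}$ and decrease $\av{(V,y)^2}$.

\smallskip
These follow from Ginibre's duplication method \cite{Ginibre} and are known in the forms given by Fr\"ohlich and Park \cite{FP} and by Regev and Stephens-Davidowitz \cite{RSD}. We recall the proof. Take independent copies $V,V'$ and put $V_\pm=V\pm V'$. The pair $(V_+,V_-)$ runs over the elements of $\Gamma$ that are congruent modulo $2\Gamma$. Given their common class, $V_+$ and $V_-$ are independent and identically distributed. Hence, for real $\psi$,
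\begin{equation}
\label{dup}
\av{\psi(V_+)\psi(V_-)}\ge\av{\psi(V_+)}^2\ge0 .
\end{equation}
Write $\phi(y)=\av{\cos(V,y)}$. The choice $\psi=\cos(\cdot,y)$ gives $\phi(2y)\ge\phi(y)^4$. Thus $\phi(y)\ge\phi(2^{-n}y)^{4^n}$, and $n\to\infty$ gives (I).

For $\psi=(\cdot,x)\sin\frac12(\cdot,y)$, the left side of (\ref{dup}) is minus the covariance of $(V,x)^2$ and $\cos(V,y)$. This is the derivative of $\phi(y)$ along $Q+\tau xx^{\rm T}$. Every increase of $Q$ is a sum of such steps, and restriction to a subspace is a limit of such increases. Expansion in small $y$ gives the statement on variances, which completes (II).

The third estimate expresses that small closed defects carry no net flux:

\smallskip\noindent
(III) Give all integer two-forms the weight $e^{-b\|V\|^2-t\|dV\|^2}$, with $b\ge6$ and $0\le t\le\infty$. For $y$ of zero mean,
\begin{gather}
\label{III}
\av{(V,y)^2}\le\chi(b)\,(y,\Delta y)+e^{-t}\|y\|^2,\\
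\chi(b)=70\,(110\,e^{-b})^4 .\nonumber
\end{gather}
The same bound, without the last term, holds for conserved integer one-forms with weight $e^{-b\|V\|^2}$.

\smallskip
We prove this by a Peierls argument. Call two plaquettes adjacent if they are faces of one cube, and two links adjacent if they share a site. A cell has at most $20$ neighbours. Split $V$ into components $\gamma$ with connected supports. The weight factorizes over the components, and if $V$ is closed (or conserved), so is each of them.

The signs of the components are independent and uniform, so cross terms average to zero. Deleting a given $\gamma$ is an injective map, so $\gamma$ occurs with probability at most its own weight $\omega(\gamma)$. Averaging over translations of $\gamma$, we get
\begin{align}
\av{(V,y)^2}&\le\sum_\gamma\omega(\gamma)(\gamma,y)^2\nonumber\\
&\le N^{-4}\sum_\gamma\omega(\gamma)\sum_{p\ne0}|\tilde\gamma(p)|^2|\hat y(p)|^2 ,
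\label{peierls}
\end{align}
where $\tilde\gamma(p)=\sum_x\gamma(x)e^{-ipx}$ and $\hat y$ is the unitary Fourier transform.

Let $\gamma$ have $r$ cells. We always have $|\tilde\gamma|^2\le\|\gamma\|_1^2\le r\|\gamma\|^2$. If $\gamma$ is closed (or conserved), then $r\ge4$, because each of the four cubes around one of its plaquettes contains another one (or because it contains a loop). In this case we also have
\begin{equation}
\label{form}
|\tilde\gamma(p)|\le2r\|\gamma\|_1\sqrt{\lambda(p)},\qquad p\ne0 .
\end{equation}
Indeed, if $\tilde\gamma(0)=0$, we may subtract from $e^{-ipx}$ its value at one cell of $\gamma$. The base points of adjacent cells are at most two steps apart, and each step changes $e^{-ipx}$ by at most $\sqrt\lambda$. This gives (\ref{form}). If $\tilde\gamma(0)\ne0$, the same nonzero flux crosses at least $N$ disjoint parallel planes (or hyperplanes). Then $r\ge N$, and (\ref{form}) follows from $\sqrt\lambda\ge4/N$.

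It remains to count. There are at most six cells per site, so $N^{-4}\sum_\gamma$ is at most $6\max_c\sum_{\gamma\ni c}r^{-1}$, where $c$ is a cell. At most $(20e)^{r-1}$ connected sets of $r$ cells contain $c$ \cite{BCKL}. On each such set, the sum of $\|\gamma\|^2e^{-b\|\gamma\|^2}$ over nonzero integer values is at most $r(2.01e^{-b})^r$. With $z=110e^{-b}<0.273$, the closed components contribute to (\ref{peierls}) at most $(y,\Delta y)$ times
\begin{equation}
\frac{24}{20e}\sum_{r\ge4}r^3z^r\le\frac{32z^4}{1-(5/4)^3z}\le\chi(b).
\end{equation}
The other components carry an extra factor of at most $e^{-t}$. They contribute at most $e^{-t}\|y\|^2\sum_{r\ge1}rz^r\le e^{-t}\|y\|^2$. This proves (III).

\section{Emergence of Podolsky electrodynamics at fixed charge}
\label{sec3}

Let $b=\beta\inf u$ and suppose that $b\ge6$. In (\ref{dual}) we have $\beta u\ge b$, and $E$ is a subspace of the closed two-forms. By (II), and by (III) with $t=\infty$,
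\begin{equation}
\av{(V,y)^2}_{\beta u}\le\chi(b)(y,\Delta y)=2\beta\chi(b)\|uj\|^2 .
\end{equation}
Inserting this in (I) gives our first result.

\result{1}{If $b=\beta\inf u\ge6$, then for every spacing, volume and source $j\in T$ the ensemble (\ref{wf}) satisfies
\begin{equation}
\label{R1}
0\le\ln\frac{Z_f[j]}{Z[j]}\le\beta\chi(b)\,\|j\|^2 .
\end{equation}}

A smooth conserved source is put on the lattice by taking its flux through the dual cubes, so that $\|j\|^2\simeq a^2\int d^4x\,j_\mu j_\mu$. The error in (\ref{R1}) is therefore $O(a^2)$, with a constant independent of $L$. No coupling has to be sent to zero. For any $q<\pi/\sqrt3$ and any form factor with a positive lower bound, the hypothesis holds once $f$ is multiplied by a large enough constant. This covers (\ref{pod}) as well as the entire form factor $\varepsilon e^{p^2/M^2}$.

For (\ref{pod}), the kernel in (\ref{wf}) has a long-range tail. We now show that a local theory has the same limit. Take as defects the elementary loops, with integer multiplicities $\Sigma$ on the plaquettes, and couple them also to a massive real two-form $B$:
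\begin{align}
S={}&\tfrac12\|dA\|^2+\tfrac12\Big(B,\Big[\varepsilon-1+\frac{\varepsilon\Delta}{(Ma)^2}\Big]B\Big)\nonumber\\
&-iq(\Sigma,dA+B)-i(A,j),\qquad\varepsilon>1 .
\label{local}
\end{align}
This action has at most two derivatives. A continuous $\Sigma$ would be an ordinary multiplier imposing $B=-dA$. The issue is whether an integer $\Sigma$ has the same effect.

The operator in square brackets is $f-1$, with $f$ given by (\ref{pod}). Integrating over $B$ gives the loops the positive weight $\exp[-\frac{q^2}2(\Sigma,(f-1)^{-1}\Sigma)]$, which is a short-range Yukawa interaction. Its kernel is proportional to the ${\cal F}$ of \cite{GCPP}, with $m_p^2=M^2(1-1/\varepsilon)$, but it acts on $\Sigma$ instead of $J=\delta\Sigma$.

Let $P$ be the projector on $E$, and put
\begin{equation}
h=d\Delta^{-1}j,\qquad G=uP+(f-1)(1-P).
\end{equation}
Then $G^{-1}=P+(f-1)^{-1}$, and integration over $A$ leaves the exponent
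\begin{align}
&-\tfrac12q^2(\Sigma,G^{-1}\Sigma)-q(\Sigma,h)-\tfrac12\|h\|^2\\
&=-\tfrac12\big(q\Sigma+uh,G^{-1}(q\Sigma+uh)\big)-\tfrac12\big(j,(\Delta f)^{-1}j\big).\nonumber
\end{align}
Poisson summation over $\Sigma$ reproduces (\ref{dual}) with the same $y$. Now $V$ runs over all integer two-forms, with $Q=\beta G$.

On $E$ we have $\delta d=0$ and $u\ge1-1/\varepsilon$. On its orthogonal complement, $f-1\ge1-1/\varepsilon+\varepsilon\,\delta d/(Ma)^2$. Hence
\begin{equation}
\label{bt}
\beta G\ge b+t\,\delta d,\quad b=\beta\Big(1-\frac1\varepsilon\Big),\quad t=\frac{\beta\varepsilon}{(Ma)^2}.
\end{equation}
Since $\|y\|^2\le2\beta(j,\Delta^{-1}j)$, the estimates (I)--(III) give the following.

\result{2}{Let $b,t$ be as in (\ref{bt}), with $b\ge6$. For every spacing, volume and source $j\in T$, the local theory (\ref{local}) satisfies
\begin{equation}
\label{R2}
0\le\ln\frac{Z_f[j]}{Z[j]}\le\beta\chi(b)\|j\|^2+\beta e^{-t}(j,\Delta^{-1}j).
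\end{equation}
Its continuum limit at fixed charge is therefore the Podolsky theory
\begin{equation}
\varepsilon\int d^4x\Big[\frac14F_{\mu\nu}F_{\mu\nu}+\frac1{2M^2}(\partial_\mu F_{\mu\nu})^2\Big].
\end{equation}}

The photon is massless, and the propagator $\varepsilon^{-1}[p^{-2}-(p^2+M^2)^{-1}]$ is the one seen by the original source. For $q^2=0.1$ and $\varepsilon=2$, the coefficient $\beta\chi(b)$ is below $10^{-150}$.

We next determine exactly when the JT prescription holds for the ensembles (\ref{Z}). From now on $L$ is fixed and $N\to\infty$. Let $e_\alpha$ be a real orthonormal basis of $T$ made of plane waves. The label $\alpha$ specifies a momentum $\pm2\pi k/N$ with integer $k\ne0$, a polarization, and a sine or cosine. For each fixed $\alpha$, the eigenvalue $\lambda_\alpha$ obeys $\lambda_\alpha/a^2\to(2\pi k/L)^2$. Introduce the coordinates
\begin{gather}
s_\alpha=(j,\Delta^{-1/2}e_\alpha),\qquad\xi_\alpha=q(J,\Delta^{-1/2}e_\alpha),\nonumber\\
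v_\alpha=(V,d\Delta^{-1/2}e_\alpha).
\end{gather}
We take the limit with $s$ fixed and with finitely many $s_\alpha$ nonzero. Equations (\ref{ZJ}) and (\ref{dual}) become
\begin{align}
Z&=e^{-|s|^2/2}\av{e^{-s\cdot\xi}}_J ,\label{m1}\\
Z&=e^{-\sum s_\alpha^2/2f_\alpha}\Big\langle\cos\Big(\frac{2\pi}q\sum_\alpha u_\alpha s_\alpha v_\alpha\Big)\Big\rangle_{\beta u}.\label{m2}
\end{align}
The second formula holds for the weight (\ref{wf}) with any $u>0$ diagonal in this basis.

Consider first $w=1$, that is, $u=1$. Call $\beta$ \emph{dilute} if in this model every $v_\alpha$ tends to zero in probability. Equivalently, $\av{\cos\tau v_\alpha}_\beta\to1$ for all $\tau$ and $\alpha$. By (II), this property persists when $\beta$ increases. Let $\beta_c$ be the infimum of the dilute values, and put $q_c=\pi\sqrt{2/\beta_c}$. The definition involves neither $f$ nor $L$. For $\beta\ge6$, (II) and (III) give $\av{v_\alpha^2}\le\chi(\beta)\lambda_\alpha\to0$. Thus $q_c\ge\pi/\sqrt3$.

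If $\beta$ is dilute, comparison of (\ref{m1}) and (\ref{m2}) at $u=1$ shows that $\av{e^{-s\cdot\xi}}_J\to e^{|s|^2/2}$ for every $s$. Any finite set of the $\xi_\alpha$ therefore converges in law to the standard Gaussian measure $\nu$, with bounded exponential moments. This allows us to insert any weight $w=W(\xi_1,\dots,\xi_n)$ that is bounded, continuous, nonnegative and not identically zero. We obtain
\begin{equation}
\label{JTW}
Z\to e^{-|s|^2/2}\,\frac{\int d\nu\,W(\xi)e^{-s\cdot\xi}}{\int d\nu\,W(\xi)} .
\end{equation}
This is precisely the replacement $\sum_J\to\int{\cal D}J$, now valid also for non-quadratic contact terms.

Call $f$ \emph{admissible} if it is continuous and larger than one for $p^2>0$, and tends to infinity as $p^2\to\infty$. The form factor (\ref{pod}) is admissible for all $\varepsilon\ge1$, including the unrenormalized value $\varepsilon=1$.

Let $f$ be admissible and $q<q_c$, and choose $\beta'\in(\beta_c,\beta)$. We have $\lambda_\alpha/a^2\ge16|k|^2/L^2$ throughout the Brillouin zone. So there is a finite set $I$ of modes, independent of $N$ and containing the support of $s$, outside which $\beta u_\alpha\ge\beta'$. On $I$ we have $\beta u_\alpha\ge\rho\beta'$ for some $\rho\in(0,1)$ independent of $N$. Define $u'=\rho$ on $I$ and $u'=1$ elsewhere, so that $\beta u\ge\beta'u'$.

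The pair $(\beta',u')$ describes defects of charge below $q_c$ with weight $W=\exp[-\frac12(\rho^{-1}-1)\sum_I\xi_\alpha^2]$. For sources supported in $I$, (\ref{JTW}) gives $Z\to e^{-(1-\rho)|s|^2/2}$, which is the prefactor in (\ref{m2}) for this pair. Hence $\av{\cos\tau v_\alpha}_{\beta'u'}\to1$ for $\alpha\in I$. By (II) the same is true for $\beta u$. These $v_\alpha$ therefore tend to zero in probability, and (\ref{m2}) gives $Z/Z_f\to1$.

Conversely, suppose that $Z/Z_f\to1$ for all sources. By (\ref{m2}), each $u_\alpha v_\alpha$ tends to zero in probability. So does $v_\alpha$, because $u_\alpha$ has a positive limit. Since $\beta u\le\beta$, (II) shows that $\beta$ is dilute. Thus $q\le q_c$.

Finally, let $q\ge16$. The average in (\ref{m1}) is itself a lattice Gaussian, with $Q=q^2(2\Delta u)^{-1}\ge q^2/32$. Applying (II) and (III) to the currents gives
\begin{equation}
\label{strong}
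\av{(s\cdot\xi)^2}_J\le q^2\chi(q^2/32)\,|s|^2\le0.04\,|s|^2 .
\end{equation}
At $u=1$ this excludes a standard Gaussian limit for $\xi$, so $\beta$ is not dilute and $q_c\le16$. By (\ref{m1}) it also bounds the exact propagator $D$, defined by $\ln Z=-\frac12(j,Dj)+O(j^4)$. We have proved:

\result{3}{There is a critical charge $q_c\in[\pi/\sqrt3,16]$, independent of $f$ and $L$, with the following properties. For $q<q_c$, the ensemble (\ref{wf}) converges to the theory with form factor $f$, for every admissible $f$, and (\ref{JTW}) holds. For $q>q_c$, this convergence fails for every admissible $f$. For $q\ge16$, one has $0.96\,\Delta^{-1}\le D\le\Delta^{-1}$ for every $f>1$ and every $N$.}

The same contact term thus gives Podolsky electrodynamics at weak coupling and an almost Maxwellian propagator at strong coupling. At $u=1$ the currents form the monopole gas of the Villain $U(1)$ theory, and (\ref{strong}) is a version of the Coulomb-phase estimates of Guth and of Fr\"ohlich and Spencer \cite{Coulomb}.

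We can also decide which form factors occur at all. For any nonnegative weight with convergent sums, (\ref{m1}) and the Schwarz inequality give
\begin{equation}
Z[j]\,Z[-j]\ge e^{-|s|^2},
\end{equation}
a bound of the familiar diamagnetic type \cite{BFS}. A limit $e^{-\sum s_\alpha^2/2f_\alpha}$ must therefore have $f_\alpha\ge1$.

In the other direction, take any numbers $f_\alpha\in[1,\infty]$, enumerate the modes, and set
\begin{equation}
W_n=\exp\Big[-\frac12\sum_{\alpha\le n}\frac{\xi_\alpha^2}{f_\alpha-1+1/n}\Big].
\end{equation}
For $q<q_c$, (\ref{JTW}) gives the form factor $f_\alpha+1/n$ on the first $n$ modes. The convergence is locally uniform in $s$, since $\av{e^{-s\cdot\xi}}_J$ is convex. Letting $n$ grow slowly enough with $N$ then gives $f_\alpha$ on every mode.

\result{4}{Fix $q<q_c$ and $L$. A form factor with values in $(0,\infty]$ is a continuum limit of ensembles (\ref{Z}) with nonnegative weights if and only if $f\ge1$ at every nonzero momentum.}

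This class is larger than what ordinary charged matter can produce. A K\"all\'en-Lehmann representation with positive spectral weight makes $p^2D=1/f$ nondecreasing in the Euclidean $p^2$. For example, the electron loop gives $f=1-\alpha_{\rm em}p^2/(15\pi m_e^2)+\dots$ \cite{Uehling}, with the sign opposite to (\ref{pod}). Radiative corrections and defect condensation therefore do not generate the same theory here. Our defect weights are positive, but the Podolsky limit is not reflection positive.

\section{Chern-Simons terms with higher derivatives}
\label{sec4}

In three dimensions $q^2$ has the dimension of a mass, and the lattice charge is $q\sqrt a$. As in \cite{Gross}, this suppresses the dual defects for every $q$, and we can even allow complex weights.

Let $C$ be the real symmetric matrix of the gauge-invariant form $\sum_x\epsilon_{\mu\nu\sigma}A_\mu(x)\nabla_\nu A_\sigma(x+\hat\mu)$. It preserves $T$ and commutes with $\Delta$, and $C/a$ tends to the curl on each fixed mode. Take the bare action $\frac12(A,S_0A)$ and the weight $\exp[-\frac12q^2a(J,\Pi^{-1}J)]$, where
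\begin{equation}
S_0=\Delta+i\kappa aC,\qquad\Pi=\Delta(f-1)+iagC .
\end{equation}
Here $\kappa$ is real, $f$ and $g$ are real continuous functions of $\Delta/a^2$, and $\inf f>1$. The steps leading to (\ref{dual}) give
\begin{equation}
Z[j]=e^{-\frac12(j,(S_0+\Pi)^{-1}j)}\,\av{e^{i(V,y)}}.
\end{equation}
The vortices $V=dK$ have the complex weight $\exp[-2\pi^2(K,RK)/q^2a]$, and
\begin{equation}
R=\frac{S_0\Pi}{S_0+\Pi},\qquad y=\frac{2\pi}{q\sqrt a}\,d\Delta^{-1}\frac{\Pi}{S_0+\Pi}\,j .
\end{equation}

In a real basis diagonalizing $\Delta$ and $C$, put $\eta=\Pi/(S_0+\Pi)$. Then $R=S_0|\eta|^2+\Pi|1-\eta|^2$, so
\begin{equation}
{\rm Re}\,R=\Delta\big[|\eta|^2+(f-1)|1-\eta|^2\big]\ge\Delta u .
\end{equation}
The modulus of the vortex weight is thus at most $e^{-b\|V\|^2}$, with $b=2\pi^2\inf u/(q^2a)$.

At fixed $L$, and for a source with finitely many modes, $\|y\|^2=O(1/a)$. Hence $|(V,y)|\le\frac b2\|V\|^2+c$, with $c$ independent of $a$. In both the numerator and the denominator of the vortex average, the terms with $V\ne0$ sum in modulus to at most
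\begin{equation}
e^c\Big[\Big(\sum_{n\in\mathbb Z}e^{-bn^2/2}\Big)^{3N^3}-1\Big].
\end{equation}
This tends to zero because $b\propto N$. For every charge, the limit is therefore the theory with action
\begin{equation}
\int d^3x\Big[\frac14F_{\mu\nu}fF_{\mu\nu}+\frac i2\epsilon_{\mu\nu\sigma}A_\mu(\kappa+g)\partial_\nu A_\sigma\Big],
\end{equation}
where $f$ and $g$ are functions of $-\Box$. The choice $g\propto\Box$ gives the higher-derivative Chern-Simons term of Deser and Jackiw \cite{DJ}, with no Proca mass.

\section{Comments and conclusions}
\label{sec5}

We have obtained Podolsky electrodynamics from a local theory of quantized defects, without assuming condensation and without sending the charge to zero. The reason this works is that vortices are small closed surfaces at weak coupling. They carry no net flux, so they correct the propagator only by a term of order $a^2$. In a finite box, a single critical charge separates the validity of the JT prescription from its failure for all admissible form factors, and below it the attainable theories are exactly those with $f\ge1$.

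The scope of these statements should be kept in mind. The bounds (\ref{R1}) and (\ref{R2}) are uniform in the volume but require $b\ge6$. The sharp threshold, the classification and the three-dimensional limit are proved at fixed volume, and we say nothing about $q=q_c$ itself. The continuum limits concern smooth sources. For a Wilson loop of length $\ell$, the bounds still apply, but they allow a perimeter term proportional to $\beta\chi(b)\ell/a$. Finally, the contact term is an input, as it always is in the JT approach, and the construction does not remove the Podolsky ghost.

It would be interesting to extend the sharp threshold to infinite volume and to the local model (\ref{local}). Another open direction is the inclusion of magnetic defects, to which the restriction $f\ge1$ need not apply.

\end{document}
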